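\documentclass{amsart}
\usepackage{amssymb,amsmath,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\Cl}{C\!\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\bw}{\bm{w}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Branched covers and Fano hypersurfaces]{Branched covers and the Fukaya category of a Fano hypersurface}
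\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of Sheridan's theorem that homological mirror symmetry holds for Fano hypersurfaces in projective space.
The hypersurface is a branched cover of projective space in two ways, and each cover supplies generators for part of the Fukaya category.
For the first, the disc count is the degree of a map between symmetric products of the disc.
For the second, we exchange all but one of the branch hyperplanes for a small quadric, which reduces the count to a single polygon in a Milnor fibre of type $A$.
The proof needs no orbifold Fukaya category, no formality theorem, and no computation of Hochschild cohomology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the two main theorems of Sheridan's paper \cite{She16}, which together determine the Fukaya category of a Fano hypersurface in projective space.
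We state them in \S\ref{subsec:hms}, and then explain what we take from earlier work and what is different here.

\subsection{Homological mirror symmetry}
\label{subsec:hms}

Let $X\subset\CP{n-1}$ be a smooth hypersurface of degree $a$, where $2\le a\le n-1$, with a monotone K\"ahler form.
We write $m:=n-2$ for its complex dimension and $P$ for the hyperplane class, so $c_1=(n-a)P$.
Put $\bw:=0$ if $a\le n-2$, and $\bw:=-a!$ if $a=n-1$.
By Givental \cite[Corollaries 9.3 and 10.9]{Giv}, the minimal polynomial of $P$ in the quantum cohomology $QH^*(X)$ is
\begin{equation}\label{eqn:giv}
q(x)=(x-\bw)^{a-1}\left((x-\bw)^{n-a}-a^a\right).
\end{equation}
Thus $c_1\star$ has the \emph{big} eigenvalue $\bw$, and the \emph{small} eigenvalues $\bw+(n-a)\lambda$ with $\lambda^{n-a}=a^a$.

For $w\in\C$, let $\cF(X)_w$ be the $\C$-linear, $\Z/2$-graded Fukaya category of oriented, spin, monotone Lagrangians with $\C^*$-local systems whose count of Maslov index $2$ discs is $w$.
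Let $\cF^{wbc,u}(X)_w$ be its enlargement by weak bounding cochains, recalled in \S\ref{subsec:maps}.

Let $\Gamma$ be the quotient of $(\Z/a)^n$ by the diagonal, with generators $\gamma_1,\ldots,\gamma_n$.
Its character group $\Gamma^*$ acts diagonally on $\C^n$ and preserves
\begin{equation}
W:=-u_1\cdots u_n+\sum_{j=1}^n u_j^a+\bw .
\end{equation}
As in \cite{She16}, the equivariant category of singularities of $W^{-1}(w)$ is given the enhancement $MF^{\Gamma^*}(W-w)$ by matrix factorizations \cite{Orl}.

\begin{theorem}[Sheridan]\label{thm:big}
There is a quasi-equivalence of $\C$-linear, $\Z/2$-graded $A_\infty$ categories
\[ D^\pi\cF(X)_{\bw}\simeq D^\pi MF^{\Gamma^*}(W-\bw). \]
\end{theorem}

\begin{theorem}[Sheridan]\label{thm:small}
For each small eigenvalue $w$, there is a quasi-equivalence
\[ D^\pi\cF^{wbc,u}(X)_w\simeq D^\pi MF^{\Gamma^*}(W-w). \]
Both sides are $D^b(\C)$ for $n$ even, and $D^\pi(\Cl_1)$ for $n$ odd.
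\end{theorem}

Here $\Cl_k$ is the complex Clifford algebra on $k$ odd generators.
We will also see that $D^\pi\cF(X)_w\simeq D^\pi\cF^{wbc,u}(X)_w$ for every eigenvalue $w$.

\subsection{Earlier work}

The case $a=2$ of Theorem \ref{thm:big} is due to I.~Smith \cite{Smi12}.
The proof in \cite{She16} starts from an immersed sphere in the pair of pants \cite{She11}.
It imports the first-order deformation of this sphere's Floer algebra from the relative and orbifold Fukaya categories of \cite{She15}, and compares those categories with the monotone one.
It identifies the algebra by obstruction theory, and proves generation by computing Hochschild cohomology with Kontsevich's formality theorem and Gr\"obner bases.
The small eigenvalues are reached by putting weak bounding cochains on the spheres.

Later work offers replacements for several of these steps, and we use all of them.
Ganatra \cite{Gan} and Sanda \cite{San} showed that a homologically smooth subcategory generates a summand of the Fukaya category.
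J.~Smith \cite{Smi21} used the functor of Cho, Hong and Lau \cite{CHL} to identify filtered deformations of an exterior algebra with endomorphism algebras of matrix factorizations; Proposition \ref{prop:koszul} is the case we need, and we include a proof.
El Alami \cite{EA21,EA23} constructed tori in cyclic covers which generate the small components; see \cite{DTVW} for another construction.

\subsection{The new steps}

The main new argument is Proposition \ref{prop:polygon}, which replaces the first-order computation of \cite{She15}.
The coefficient of $u_j^a$ counts $a$-gons that meet only one branch hyperplane.
For topological reasons, such a polygon avoids the other hyperplanes exactly when it avoids a small quadric around its corner.
In the complement of the quadric the sphere can be made rotationally symmetric, and then the polygons can be listed by hand.

The second is a short proof of El Alami's formula for the disc potential of his torus (Proposition \ref{prop:torus}).
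Like him, we record where a disc meets the branch divisor.
He then moves these points to the boundary and analyses the resulting bubbling.
We instead deform the divisor to a union of hyperplanes, so that the count becomes a multinomial coefficient, and the minimum principle gives compactness.

Finally, one lemma proves generation for all eigenvalues (Proposition \ref{prop:gen}).
It combines the argument of Ganatra and Sanda with Sheridan's idea of restricting to invariant cohomology, and it needs no information about primitive classes.

Our inputs are the general properties of Fukaya categories and matrix factorizations listed in \S\ref{sec:general}, standard facts about Lagrangian tori, and two computations that are also inputs to \cite{She16}: the relation \eqref{eqn:giv}, and the Floer algebra of the sphere in the pair of pants (Theorem \ref{thm:pants}).

\subsection{Organization of the paper}

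\S\ref{sec:general} collects the general results and proves the generation lemma.
\S\ref{sec:torus} treats the torus and \S\ref{sec:spheres} the spheres.
In \S\ref{sec:mf} we pass to matrix factorizations and prove the theorems.

\section{Generalities on the two categories}
\label{sec:general}

\subsection{The monotone Fukaya category}
\label{subsec:maps}

We use the $A_\infty$ sign conventions of \cite{Sei}.
An interior marked point constrained to a divisor is counted with its intersection sign.
Let $e_w$ be the unit of the generalized $w$-eigenspace $QH^*(X)_w$ of $c_1\star$.
For a full subcategory $\cA\subset\cF(X)_w$, we use the following facts.

\begin{enumerate}
\item[(F1)] The closed--open map $\CO:QH^*(X)\to HH^*(\cA)$ is a unital ring homomorphism \cite{RS}.
Its length-zero part satisfies $\CO^0(c_1)=w\cdot 1$ \cite{Aur}.
So $w$ is an eigenvalue of $c_1\star$ if $\cA$ has a non-zero object.
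\item[(F2)] The open--closed map $\OC:HH_*(\cA)\to QH^*(X)$ is a map of $QH^*(X)$-modules with image in $QH^*(X)_w$ \cite{RS}, and is natural under symplectomorphisms.
It is non-zero if $\cA$ has a non-zero object, because $\langle\OC(\mu^2(x,y)),1\rangle$ is the Poincar\'e duality pairing on Floer cohomology \cite[\S12]{Sei}.
\item[(F3)] If $e_w$ is in the image of $\OC$, then $\cA$ split-generates $\cF(X)_w$ \cite{Abo,RS}.
\item[(F4)] Up to sign, $\OC$ takes the Mukai pairing to the intersection pairing (the appendix of \cite{Gan} proves this in the monotone setting).
The Mukai pairing is non-degenerate if $\cA$ is homologically smooth \cite{Shk}.
\end{enumerate}

An object $K$ of $\cF^{wbc,u}(X)_w$ is a sum of monotone Lagrangians with an odd cochain $\alpha$, subject to three conditions \cite[\S5]{She16}.
The Maurer--Cartan sum of $\alpha$ is $w$ times the strict unit.
The cochain is \emph{monotone}, which is an inequality between area and Maslov index.
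Finally $\CO^0(e_w)=1_K$, while $\CO^0(e_{w'})=0$ for $w'\ne w$.
By (F1), this category contains $\cF(X)_w$.

\begin{lemma}\label{lem:wbc}
Under the hypothesis of \textup{(F3)}, $\cA$ split-generates $\cF^{wbc,u}(X)_w$.
\end{lemma}
\begin{proof}
Abouzaid's proof of (F3) uses annuli whose outer boundary carries a Hochschild cycle $x$ of $\cA$, and whose inner boundary lies on $K$ and carries the output.
The two ends of their moduli space show that $\CO^0(\OC(x))$ is in the image of the composition map
\[ \hom(\cA,K)\otimes_{\cA}\hom(K,\cA)\to\hom(K,K). \]
If $1_K$ is in this image, then $\cA$ split-generates $K$ \cite[Lemma 1.4]{Abo}.

Insert any number of copies of $\alpha$ along the inner boundary.
The new boundary faces on which a string of $\alpha$'s splits off add up to an insertion of $w$ times the strict unit, and so contribute zero.
The sums are finite for the same reason as those defining the category: by comparison with one fixed curve, monotonicity of $\alpha$ bounds the area of a rigid curve with $l$ insertions by $C-\varepsilon l$, for some $\varepsilon>0$.
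So the same relation holds for $K$, and we apply it with $\OC(x)=e_w$.
\end{proof}

\subsection{Two branched covers}
\label{subsec:covers}

By Moser's argument we may change the equation of $X$ and its monotone K\"ahler form.
We use two models:
\begin{align*}
\pi&:\{z_0^a=F(z_1,\ldots,z_{n-1})\}\to\CP{m}, & [z]&\mapsto[z_1:\cdots:z_{n-1}],\\
\phi&:\{z_1^a+\cdots+z_n^a=0\}\to\{x_1+\cdots+x_n=0\}\cong\CP{m}, & [z]&\mapsto[z_1^a:\cdots:z_n^a].
\end{align*}
Their deck groups are $\Z/a$ and $\Gamma$.
In either case, add the form
\begin{equation}\label{eqn:kahler}
\varepsilon\,dd^c\sum_j\chi(|z_j|^2)
\end{equation}
to the pullback of the Fubini--Study form.
Here $z_j$ runs over the coordinates defining the ramification divisor, the norm comes from the Fubini--Study metric downstairs, and $\chi$ has small support and equals the identity near $0$.
The pullback is semi-positive, and \eqref{eqn:kahler} is positive on its kernel.
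For small $\varepsilon$ we therefore get an invariant K\"ahler form, which equals the pullback outside a prescribed neighbourhood of the ramification divisor.

\begin{proposition}\label{prop:gen}
Let $G$ be either deck group.
Suppose that $\cA\subset\cF(X)_w$ is $G$-invariant, homologically smooth, and has a non-zero object.
Then $\cA$ split-generates $\cF(X)_w$ and $\cF^{wbc,u}(X)_w$.
\end{proposition}
\begin{proof}
By (F2), the image $I$ of $\OC$ is a non-zero $G$-invariant ideal contained in $QH^*(X)_w$.
By (F4), $QH^*(X)=I\oplus I^\perp$.
Since $I^\perp$ is also an ideal, $I$ is generated by a unique idempotent, which must be $G$-invariant.
Now $H^*(X)^G=H^*(\CP{m})$ is spanned by the classical powers of $P$, hence by its quantum powers.
So $QH^*(X)^G=\C[P]/q(P)$, whose idempotents are the sums of distinct $e_{w'}$.
The only non-zero one in $QH^*(X)_w$ is $e_w$.
Apply (F3) and Lemma \ref{lem:wbc}.
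\end{proof}

\subsection{Matrix factorizations}
\label{subsec:mfgen}

Suppose that the hypersurface $\{Z=0\}\subset\C^n$ has isolated singularities.
By \cite{Dyc}, $MF(Z)$ is homologically smooth and is split-generated by the Koszul factorizations $\cO_v$ at the singular points $v$.
These are mutually orthogonal, and at a node $H^*\End(\cO_v)\cong\Cl_n$.
If a finite group preserves $Z$, then every equivariant object is a summand of the object induced from it.
So the induced objects of the $\cO_v$ split-generate the equivariant category.
That category is again smooth, as we are in characteristic zero.

The $\Z/2$-graded algebra $\Cl_k$ is separable.
Hence it is smooth and intrinsically formal, and $D^\pi(\Cl_k)$ is semisimple.
This category depends only on the parity of $k$, because $\Cl_{k+2}\cong\Cl_k\otimes\End(\C^{1|1})$.

\begin{lemma}\label{lem:crit}
Let $Z=c_0u_1\cdots u_n+\sum_j u_j^a$ with $c_0\ne0$.
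Apart from the origin, its critical points form one free $\Gamma^*$-orbit for each $\lambda$ with $\lambda^{n-a}=(-a/c_0)^a$.
On this orbit $u_j^a=\lambda$ for all $j$, the value of $Z$ is $(n-a)\lambda$, and the Hessian is non-degenerate.
\end{lemma}
\begin{proof}
The equations $u_j\partial_jZ=0$ say that all $u_j^a$ have a common value $\lambda$ with $c_0u_1\cdots u_n=-a\lambda$.
If $\lambda=0$ then $u=0$.
Otherwise these equations are solvable exactly for the stated $\lambda$, and $\Gamma^*$ acts simply transitively on the solutions.
In logarithmic coordinates the Hessian is $a\lambda(a\delta_{ij}-1)$, which is invertible because $a\neq n$.
\end{proof}

\section{Computations for a monotone torus}
\label{sec:torus}

\subsection{The torus}

Let $T_0\subset\CP{m}$ be the image of the torus
\[ |z_1|=\cdots=|z_a|=1,\qquad |z_{a+1}|=\cdots=|z_{n-1}|=\sqrt a. \]
Choose $F=z_1\cdots z_a+F'$ defining a smooth hypersurface, where $|F'|\le1/3$ on the polydisc with these radii.
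Then $T:=\pi^{-1}(T_0)$ is Lagrangian.
It is connected, because $F$ winds once around $0$ when $z_1$ is rotated.

For $\beta\in H_2(X,T)$ put $k_i:=\beta\cdot\{z_i=0\}$.
Since $F/(z_1\cdots z_a)$ has a logarithm on $T_0$, we have $ak_0=k_1+\cdots+k_a$.
The Riemann--Hurwitz formula gives
\begin{equation}\label{eqn:maslov}
\tfrac12\mu(\beta)=\sum_{i\ge1}k_i-(a-1)k_0=k_0+\sum_{i>a}k_i .
\end{equation}
The area of $\beta$ is a fixed multiple of $\sum_{1\le i\le a}k_i+a\sum_{i>a}k_i=a\mu(\beta)/2$.
So $T$ is monotone.

We equip $T$ with the pullbacks of the standard spin structure and of a local system on $T_0$.
The latter is a point $\xi\in(\C^*)^{n-1}$ with $\prod\xi_i=1$, and has holonomy $\prod\xi_i^{k_i}$ around $\partial\beta$.
These points form an unramified cover of the space of local systems on $T$.
The resulting objects are invariant under the deck group.

Let $W_T(\xi)$ be the disc potential.
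Recall that the Floer cohomology of $(T,\xi)$ is non-zero if $\xi$ is a critical point of $W_T$, and is $\Cl_m$ if the critical point is non-degenerate \cite[\S3.3]{BC}.

\subsection{The disc potential}

\begin{proposition}[El Alami]\label{prop:torus}
$W_T=(\xi_1+\cdots+\xi_a)^a+\xi_{a+1}+\cdots+\xi_{n-1}+\bw$.
Each small eigenvalue is the value of $W_T$ at a non-degenerate critical point.
\end{proposition}
\begin{proof}
A class of Maslov index $2$ can break only into a constant disc and a sphere.
So a class with non-zero boundary cannot break, and we may count its discs using the integrable complex structure, provided that those through the chosen point $p\in T$ are regular.

This holds for generic $p$.
Indeed, the discs with a marked boundary point form a real-analytic set, and we take $p$ to be a regular value of the evaluation map on each of its strata.
For a disc $\sigma$ through $p$, the holomorphic sections of $(\sigma^*TX,\sigma^*TT)$ then span $T_pT$.
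This pair splits into line bundles \cite{Oh}, each of which has a non-zero section.
They all have Maslov index $\ge0$, so $\sigma$ is regular.

By \eqref{eqn:maslov} and positivity of intersections, there are two kinds of class.
In the first, $k_i=1$ for one $i>a$, and all other $k_j$ vanish.
The corresponding coordinate disc in $\CP{m}$ misses the branch divisor and has a unique lift through $p$.
This gives the term $\xi_i$.

In the second, $k_0=1$, $k_1+\cdots+k_a=a$, and $k_i=0$ for $i>a$.
Set aside the case $a=n-1$, $k_1=\cdots=k_a=1$, in which the boundary is zero.
Then some $k_i$ vanishes.
The discs in $\CP{m}$ in this class which send $1$ to $\pi(p)$ are the maps
\[ t\mapsto[p_1B_1(t):\cdots:p_{n-1}B_{n-1}(t)], \]
where $B_i$ is a Blaschke product of degree $k_i$ with $B_i(1)=1$.
They are regular, and their zeros identify them with the points of $\prod_i\Sym^{k_i}\D$, with its complex orientation \cite{Cho}.

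For $s\in[0,1]$, let $h_s(t)$ be the value of $z_1\cdots z_a+sF'$ on such a disc.
By Rouch\'e's theorem $h_s$ has $a$ zeros in $\D$, so we get maps
\[ \Psi_s:\prod_i\Sym^{k_i}\D\to\Sym^a\D . \]
Parametrize our discs in $X$ so that they meet $R:=\{z_0=0\}$ at $t=0$.
Taking the $a$th root of $h_1$ identifies them with the points of $\Psi_1^{-1}(a[0])$.
There is an exact sequence
\[ 0\to\sigma^*TX(-\log R)\to(\pi\sigma)^*T\CP{m}\xrightarrow{\,dF\,}\C[t]/t^a\to0, \]
whose last term is the tangent space of $\Sym^a\D$ at $a[0]$.
So $\sigma$ is a regular point of $\Psi_1$, and its sign is the local degree.

The fibres $\Psi_s^{-1}(a[0])$ stay in a compact set.
Indeed, on such a fibre $h_s/t^a$ has no zeros and has modulus $\ge2/3$ on $\partial\D$, so $|h_s(t)|\ge\frac23|t|^a$ on $\D$.
At a zero $t$ of any $B_i$ we have $|h_s(t)|\le1/3$, hence $|t|^a\le1/2$.
The count is therefore the degree of $\Psi_0$.
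This map is addition of divisors, so its degree is $a!/(k_1!\cdots k_a!)$.
That proves the formula, except that for $a=n-1$ we have an unknown constant $C$ in place of $\bw$.

Suppose $\lambda^{n-a}=a^a$, and choose $x$ with $(ax)^a=\lambda$.
Put $\xi_i=xe^{t_i}$ for $i\le a$ and $\xi_i=\lambda e^{t_i}$ for $i>a$, where $\sum t_i=0$.
Up to its additive constant, $W_T$ becomes
\[ \lambda\Big[\Big(\frac1a\sum_{i\le a}e^{t_i}\Big)^a+\sum_{i>a}e^{t_i}\Big]. \]
The bracket is a positive sum of exponentials, so its Hessian at $t=0$ is positive definite.
Its gradient there is $(1,\ldots,1)$, and its value is $n-a$.
This gives the required critical points.

Finally, if $a=n-1$ then the points with $\sum\xi_i=0$ are also critical.
By (F1), both $C$ and $C+a^a$ are eigenvalues of $c_1\star$, so $C=\bw$.
\end{proof}

\begin{corollary}\label{cor:small}
If $w$ is a small eigenvalue, then $D^\pi\cF(X)_w\simeq D^\pi\cF^{wbc,u}(X)_w\simeq D^\pi(\Cl_m)$.
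The same holds for $w=\bw$ if $n=3$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:gen} to the single object $(T,\xi)$ given by a non-degenerate critical point with value $w$.
If $n=3$ then $W_T=\xi_1^2+\xi_1^{-2}$, which has such a point with value $-2=\bw$.
\end{proof}

\section{Computations for the Lagrangian spheres}
\label{sec:spheres}

In this section $n\ge4$ and $X$ is the Fermat hypersurface.
Let $V:=\{x\in\R^n:\sum x_i=0\}$ and $\bP:=\bP(V\otimes\C)$.
Put $H_j:=\{x_j=0\}\subset\bP$, $D_j:=\{z_j=0\}\subset X$, and $D:=\sum D_j$.
The class of $D$ is $nP$.

\subsection{The immersed sphere}

Let $S\subset V$ be the unit sphere.
The rotation-equivariant Weinstein neighbourhood of the real locus of $\bP$ associates to an odd function $f$ on $S$ a Lagrangian immersion
\[ L_f:S\to\bP,\qquad x\mapsto[x+i\eta(x)]. \]
Here $\eta=\psi(|\epsilon\nabla f|)\,\epsilon\nabla f$, for a fixed positive function $\psi$ and small $\epsilon>0$.
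The double points are the pairs $\pm x$ of critical points of $f$.

We take the function $f$ of \cite[\S2.2]{She11} and write $L:=L_f$.
It is an odd, permutation-invariant Morse function, and $dx_i(\nabla f)>0$ along $\{x_i=0\}$, so that $L$ avoids the $H_i$.
It has exactly one critical point in each chamber
\[ S_K:=\{x\in S:x_i>0\text{ for }i\in K,\ x_i<0\text{ for }i\notin K\}, \]
where $K$ is a non-empty proper subset of $\{1,\ldots,n\}$.

Follow $S$ from the critical point $x\in S_K$ to $-x$.
The argument of the $i$th coordinate of $x+i\eta(x)$ changes by $\pi$ if $i\in K$, and by $-\pi$ otherwise.
So the lifts $L_\gamma:=\gamma L_0$ of $L$ to $X$ satisfy
\begin{equation}\label{eqn:lifts}
L_0(-x)=L_{\gamma_K}(x),\qquad\gamma_K:=\sum_{i\in K}\gamma_i\ne0 .
\end{equation}
Thus the lifts are embedded and pairwise transverse.
They are monotone because they are simply connected, and by symmetry they have the same disc count $w(L)$.
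Let $\cA\subset\cF(X)_{w(L)}$ be the subcategory that they form.

Choose $\Gamma$-equivariant Floer and perturbation data, with the standard complex structure and no Hamiltonian term near $D$.
For distinct lifts take the Floer Hamiltonian to be zero, and for equal lifts use a small Morse function with two critical points.
Then $\cA$ is determined by a $\Gamma$-graded $A_\infty$ structure on the $2^n$-dimensional space $\Lambda:=\bigoplus_\gamma CF^*(L_0,L_\gamma)$.
We call this algebra $A$.
Weighting each disc $\sigma$ by $r^{\sigma\cdot D}$ gives an $A_\infty$ structure $A_r$ on $\Lambda[r]$, which specializes to $A$ at $r=1$.
At $r=0$ it is the Floer algebra $A_0$ of $L$ in the pair of pants $\bP\setminus\bigcup H_j$.

The bundle $K_X^{\otimes n}$ has a $\Gamma$-invariant section with no zeros and a pole of order $n-a$ along each $D_j$.
This section gives a rational grading of $\Lambda$.
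By the index formula, $\mu^k$ has degree $2-k$ on $A_r$ if we set $\deg r:=2(n-a)/n$.

\begin{theorem}[{Sheridan \cite[Theorems 1.1, 1.2 and \S\S3, 5]{She11}}]\label{thm:pants}
The algebra $A_0$ is minimal, and its product makes $\Lambda$ the exterior algebra on odd generators $\theta_1,\ldots,\theta_n$.
The monomial $\theta_K$ has $\Gamma$-degree $\gamma_K$ and rational degree $(n-2)|K|/n$.
The double point coming from $\pm S_K$ carries $\theta_K$ and the complementary monomial.
For $b:=\sum u_i\theta_i$, we have in $A_0$
\[ \sum_k\mu^k(b,\ldots,b)=c_0\,u_1\cdots u_n\cdot1,\qquad c_0\ne0. \]
\end{theorem}

\subsection{Consequences of the grading}

A term of $\mu^k$ with weight $r^j$ changes the exterior degree by
\begin{equation}\label{eqn:shift}
\frac{n(2-k)-2(n-a)j}{n-2}.
\end{equation}
For $k\ge2$ this is less than $2-k$, except for the exterior product itself.
In particular, the $\theta_i$ generate $\Lambda[r]$ under $\mu^2$.
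For $k=1$ we have $j\ge1$, so the change is at most $1$.
No even monomial of exterior degree $\le2$ has $\Gamma$-degree $\gamma_i$, and no $\theta_i$ has $\Gamma$-degree $0$.
Hence $\mu^1$ kills $1$ and the $\theta_i$, and the Leibniz rule gives $\mu^1=0$.

Give $u_i$ rational degree $2/n$ and $\Gamma$-degree $-\gamma_i$, so that $b$ has degree $1$ and $\Gamma$-degree $0$.
A \emph{cochain of degree $d$} will mean a Hochschild cochain $\varphi=(\varphi^k)$ of $A_r$ of $\Gamma$-degree $0$, where $\varphi^k$ has degree $d-k$.
Its \emph{symbol} is
\[ \varphi(b):=\sum_k\varphi^k(b,\ldots,b)\in\Lambda[u,r]. \]
This is a finite sum, since it has degree $d$ and the variables have positive degrees.

\begin{lemma}\label{lem:degrees}
Let $x\in\Lambda[u,r]$ be homogeneous, with $\Gamma$-degree $0$.
\begin{enumerate}
\item If $\deg x=0$, then $x$ is a constant.
\item If $\deg x=1$ and $x$ is odd, then $x$ is a combination of the $u_i\theta_i$.
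\item If $\deg x=2$ and $x$ is even and divisible by $r$, then $x$ is a combination of the $ru_i^a$ and a power $r^j$ with $j\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a monomial $r^ju^I\theta_K$, the number $n\deg x$ equals $2(n-a)j+2|I|+(n-2)|K|$.
This proves (1).
In (2) it forces $|K|=1$ and $|I|\le1$, and the $\Gamma$-degree then gives $u_i\theta_i$.
In (3) it forces $|K|\le2$.
If $|K|=2$ then $|I|\le1$, which the $\Gamma$-degree excludes.
If $|K|=0$ then $|I|=n-(n-a)j\le a<n$, so some entry of $I$ vanishes.
All entries are congruent modulo $a$, so the monomial is $ru_i^a$ or $r^j$ with $(n-a)j=n$.
\end{proof}

We also weight the curves in the construction of $\CO$, and in the proof that it is multiplicative, by $r^{\sigma\cdot D}$ (compare \cite[\S3.2]{She16}).
To keep the exponents non-negative we use almost complex structures that preserve each $D_j$.
A sphere inside a stratum of $D$ can then be made regular only in that stratum.
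It has smaller expected dimension there than in $X$, because the $D_j$ are ample, so it adds no boundary terms.
The result is a graded unital ring homomorphism
\begin{equation}\label{eqn:cor}
\CO:H^*(X)^\Gamma[r]\to HH^*(A_r).
\end{equation}
Here the source has the weighted quantum product, and the target is formed from homogeneous cochains.
The cochain $\CO(D)$ counts discs with a marked point on $D$, so it is divisible by $r$.
Theorem \ref{thm:pants} and Lemma \ref{lem:degrees} now give
\begin{equation}\label{eqn:symbols}
\mu(b)=c_0u_1\cdots u_n+r\sum_jc_ju_j^a,\qquad
\CO(D)(b)=r\sum_jc_j'u_j^a+Cr^{l},
\end{equation}
for some constants $c_j,c_j',C$ and some $l\ge2$.

\subsection{The polygon count}

\begin{proposition}\label{prop:polygon}
For $j=1,\ldots,n$, we have $c_j=c_j'\ne0$.
\end{proposition}
\begin{proof}
Let $p$ be the critical point of $f$ in $S_{\{j\}}$.
It is a minimum, since $\nabla f$ points out of this chamber.
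By symmetry, $s:=\langle x,p\rangle$ is a positive multiple of $x_j$.
Write $x=y+sp$ with $y\perp p$, and consider the complex quadratic form
\[ Q:=\kappa s^2-y\cdot y . \]
We take $\kappa>0$ small, so that $\{Q\ge0\}\subset S$ consists of two small caps around $\pm p$.
If $\tau$ is the distance from $p$ in $S$, then
\begin{equation}\label{eqn:cond}
\partial_\tau f>0\text{ on the cap around $p$, away from $p$};\qquad
\partial_\tau f<0\text{ on }\{s=0\}.
\end{equation}

By \eqref{eqn:lifts}, the $a$ spheres $\Sigma_k:=L_{k\gamma_j}$, $k\in\Z/a$, meet only at the points $\Sigma_k(-p)=\Sigma_{k+1}(p)$.
For any such cycle of spheres, a \emph{polygon} will mean a pseudoholomorphic $a$-gon whose $k$th side runs in $\Sigma_k$ from $\Sigma_k(p)$ to $\Sigma_k(-p)$.
We count polygons with a marked point on side $0$ mapping to a fixed generic point.
Let $N$ be the signed count of those in $X$ with $\sigma\cdot D=1$.
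We use generic domain-dependent almost complex structures pulled back from $\bP$, which are standard near the $H_i$ and near $\{Q=0\}$.

\smallskip\noindent\emph{Step 1: exchanging the hyperplanes for the quadric.}
The real part of $Q(x+i\eta)$ vanishes only near the boundaries of the caps.
Its imaginary part $dQ_x(\eta)$ is negative near the first boundary by \eqref{eqn:cond}, and positive near the second since $f$ is odd.
So $L$ avoids the quadric.
Along a path from $p$ to $-p$, the arguments of $Q$, of $x_j$, and of $x_i$ for $i\ne j$ change by $-2\pi$, $\pi$, and $-\pi$ respectively.
Let $\bar\sigma$ be an $a$-gon in $\bP$ whose sides are such paths.
The argument principle, applied to $x_j/x_i$ and $Q/x_i^2$, gives
\begin{equation}\label{eqn:wind}
\bar\sigma\cdot H_j=\bar\sigma\cdot H_i+a,\qquad
\bar\sigma\cdot\{Q=0\}=2\,\bar\sigma\cdot H_i\qquad(i\ne j).
\end{equation}

Consider the Milnor fibre
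\[ M:=\{(y,z)\in\C^m\times\C:\kappa z^{2a}-y\cdot y=1\}. \]
The map $(y,z)\mapsto[y+z^ap]$ is a cover of $\bP\setminus\{Q=0\}$, branched to order $a$ along $H_j$.
Lift $L$ to a sphere $\Sigma'_0\subset M$, on which $z^a=s/\sqrt Q$.
Let $\Sigma_k'$ be its image under $z\mapsto e^{2\pi ik/a}z$.
From $p$ to $-p$ the argument of $z^a$ increases by $2\pi$, so $\Sigma'_k(-p)=\Sigma'_{k+1}(p)$.
Any other pair $\pm x$ of critical points lies between the caps, where $z^a$ has opposite values at $x$ and $-x$.
Hence the $\Sigma'_k$ are embedded and have no further intersections.

By \eqref{eqn:wind} and positivity of intersections, the polygons counted by $N$ project to the same $a$-gons in $\bP$ as the polygons in $M$.
These are the $a$-gons that meet $H_j$ at one point with multiplicity $a$, and miss the quadric and the other $H_i$.
Near their images the two covers are locally isomorphic, so regularity and signs agree.
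Thus $N$ is the count of polygons in $M$.

\smallskip\noindent\emph{Step 2: making the sphere symmetric.}
The function $f_1:=-\cos3\tau$ is odd, has a non-degenerate minimum at $p$, and satisfies \eqref{eqn:cond}.
So does every function on the segment from $f$ to $f_1$.
Our description of the $\Sigma_k'$ used only these properties, so it holds along the whole segment, once $\epsilon$ is small.

The count in $M$ is constant in this family.
Polygons stay in a compact set by the maximum principle.
On that set, the construction \eqref{eqn:kahler} gives an exact symplectic form, for which the spheres are exact.
So there is no bubbling, and energy is bounded.
The spheres meet only at the corners, so any breaking would split off a bigon with equal corners.
Such a bigon has zero area and is constant, and therefore cannot carry the generic point constraint.
We may thus replace $f$ by $f_1$.

\smallskip\noindent\emph{Step 3: the symmetric count.}
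We use the integrable complex structure.
For a unit vector $v\perp p$, parametrize the projective line through $p$ and $v$ by
\[ \zeta\mapsto[\sin\zeta\;v+\cos\zeta\;p],\qquad\zeta\in(\C/\pi\Z)\cup\{\pm i\infty\}. \]
The meridian of $L_{f_1}$ through $v$ is a graph $\zeta=\tau+ih(\tau)$ over $0\le\tau\le\pi$, where $h$ has the sign of $\sin3\tau$.
The region above this graph is a disc with one convex corner, at $\zeta=0$.
It contains the point $\zeta=\pi/2$ of $H_j$.
It misses the two points of the quadric, which are real and close to $0$ and $\pi$.
Its $a$-fold cover, branched at $\pi/2$, lifts to a polygon $\sigma_v$ in $M$.
On $\sigma_v$ we have $y=\rho v$, where $\rho^2=\kappa z^{2a}-1$, and $\rho$ vanishes only at the corners.

Each $\Sigma_k'$ projects to an arc in the $z$-plane, with fibres $\rho\cdot S^{m-1}$.
Since the spheres are embedded and meet only at the corners, these arcs form a Jordan curve.
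Let $\Pi$ be its interior.
By the argument principle, $z$ maps any polygon biholomorphically to $\Pi$.
In particular $\rho$ is a holomorphic function on $\Pi$, and any polygon is the graph of a bounded holomorphic function $y(z)$.
The quotient $y/\rho$ is real on the sides.
At a corner $z_*$ it is $O(|z-z_*|^{-1/2})$, and the angle of $\Pi$ there is less than $2\pi$.
So in a uniformizing coordinate it grows more slowly than a simple pole.
By Schwarz reflection $y/\rho$ is constant, and the polygon is one of the $\sigma_v$.

The linearized operator at $\sigma_v$ splits.
One summand is tangent to the curve $\{y\in\C v\}\subset M$.
It is the operator of an immersed polygon with convex corners in a Riemann surface, which is regular and rigid \cite[\S13]{Sei}.
The others are $m-1$ line bundles, each with kernel $\R\rho$ by the argument just given.
A Cauchy--Riemann operator on a line bundle over the disc is surjective if its kernel is non-zero.
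So the polygons form a regular family parametrized by $S^{m-1}$, whose sides numbered $0$ are the meridians of $\Sigma'_0$.
A generic point lies on exactly one meridian, and the constraint is transverse.
Hence $N=\pm1$.

\smallskip\noindent\emph{Step 4: comparison with the structure constants.}
The corners of our polygons are all $\theta_j$ or all the complementary monomial.
They are $\theta_j$, since the polygons are rigid and \eqref{eqn:shift} excludes the other choice.
Cap off the output of $\mu^a(\theta_j,\ldots,\theta_j)$ with a disc whose boundary passes through a generic point of $L_0$.
This is a component of the PSS map \cite{Alb}, and sends $1$ to $\pm1$.
Glue on the cap, and deform the perturbation data to those defining $N$, keeping them standard near $D$.
No disc or sphere bubbles off, since it would have intersection number at least $n$ with $D$.
The remaining boundary terms involve products of fewer than $a$ copies of $\theta_j$, which vanish by \eqref{eqn:symbols}.
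So $c_j=\pm N$.

Repeat this with an interior marked point on $D$, deforming to data that do not depend on that point.
The additional boundary terms again involve only coefficients that vanish in \eqref{eqn:symbols}.
Each polygon meets $D$ once, positively, so $c_j'=c_j$.
\end{proof}

\subsection{The eigenvalue and the superpotential}

Rescale the $\theta_j$ so that $c_j=c_j'=1$ for $j\ge1$.
The symbol of $\mu$ at $r=1$ is now the polynomial $Z$ of Lemma \ref{lem:crit}.

\begin{lemma}\label{lem:w}
We have $w(L)=\bw$.
\end{lemma}
\begin{proof}
If $a\le n-2$, the minimal Maslov number $2(n-a)$ of the spheres exceeds $2$, so $w(L)=0$.
If $a=n-1$ then $a\ge3$, so $\mu^2(b,b)=0$ and the cohomology of $A$ is an exterior algebra.
Its part of $\Gamma$-degree zero, $HF^*(L_0,L_0)$, is spanned by $1$ and $\theta_1\cdots\theta_n$, and is not semisimple.
By (F1), $w(L)$ is an eigenvalue, and by Corollary \ref{cor:small} it is not small.
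\end{proof}

It remains to find $c_0$.
Rescaling the variables turns $Z$ into a multiple of $W-\bw$, but a $\Z/2$-graded category of matrix factorizations can depend on that multiple.
We will read it off from \eqref{eqn:giv}.
First we arrange a strict unit.

\begin{lemma}\label{lem:strict}
Without changing the gradings or the symbols \eqref{eqn:symbols}, we may assume that $1$ is a strict unit of $A_r$, and that the cochain $\CO(D)$ is normalized, i.e., vanishes when an input is $1$.
\end{lemma}
\begin{proof}
Since $\mu^1=0$ and the cohomological unit has degree $0$, the element $1$ is a unit for $\mu^2$.
The inductive formulae of \cite[Lemma 2.1]{Sei} give a formal diffeomorphism $\Theta$ with $\Theta^1=\mathrm{id}$ that makes it strict.
These formulae are homogeneous and $\C[r]$-linear.
By Lemma \ref{lem:degrees}, $\Theta(b)=b$ and $\sum\Theta(b,\ldots,b,1,b,\ldots,b)=1$.
The transform $\varphi'$ of a cochain $\varphi$ satisfies
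\[ \varphi'(\Theta(b))=\sum\Theta(b,\ldots,b,\varphi(b),b,\ldots,b), \]
so symbols that are multiples of $1$ do not change.

The normalized cochains form a quasi-isomorphic subcomplex.
As $\CO(D)$ is divisible by $r$, we can normalize it by adding the coboundary of an odd cochain $\varphi$ of degree $1$ that is divisible by $r$.
By Lemma \ref{lem:degrees}, both $\varphi(b)$ and $\sum\varphi(b,\ldots,1,\ldots,b)$ vanish.
So this coboundary has symbol zero.
\end{proof}

\begin{proposition}\label{prop:c0}
After multiplying $\theta_1$ by an $a$th root of unity, $Z=W-\bw$.
\end{proposition}
\begin{proof}
Let $u^\circ$ be a critical point of $Z$.
Set $r=1$ and $u=u^\circ$, and let $\mu_b^k$ be the operations obtained by inserting $b$ into $\mu$ in all possible positions.
The sums are finite by degree.
They satisfy the $A_\infty$ relations, since the curvature is a multiple of the strict unit.

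Differentiating $\mu(b)=Z$ gives $\mu_b^1(\theta_i)=\partial_iZ(u^\circ)=0$.
By \eqref{eqn:shift}, $\mu^2_b$ is the exterior product plus terms of lower exterior degree.
So the $\theta_i$ generate, and $\mu^1_b=0$.
On normalized cochains, $\varphi\mapsto\varphi(b)$ takes the Hochschild differential to $\mu_b^1$ and the Yoneda product to $\mu^2_b$.
Composing it with \eqref{eqn:cor} gives a unital ring homomorphism
\[ QH^*(X)^\Gamma\to(\Lambda,\mu_b^2),\qquad P\mapsto\frac1n\Big(\sum_j(u^\circ_j)^a+C\Big)\cdot1 . \]
The scalar on the right is therefore a root of $q$.

At the origin this homomorphism is $\CO^0$.
So $C/n=\bw/(n-a)=\bw$, by (F1) and Lemma \ref{lem:w}.
At any other critical point the scalar is $\bw+\lambda$, where $\lambda^{n-a}=(-a/c_0)^a$ by Lemma \ref{lem:crit}.
Comparing with \eqref{eqn:giv} gives $(-c_0)^a=1$.
\end{proof}

\section{Matrix factorization computations}
\label{sec:mf}

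The following is a case of the main construction of \cite{Smi21}, which builds on \cite{CHL,Dyc}.

\begin{proposition}\label{prop:koszul}
For $n\ge4$, the algebra $A$ is quasi-isomorphic, as a $\Gamma$-graded $A_\infty$ algebra, to the endomorphism algebra of $\cO_0$ in $MF(Z)$.
\end{proposition}
\begin{proof}
On $E:=\Lambda[u]$ define
\[ \nu^k(x_k,\ldots,x_1):=\sum_{l\ge0}\mu^{k+l}(x_k,\ldots,x_1,\underbrace{b,\ldots,b}_l), \]
which is a finite sum by degree.
Put $\partial x:=(-1)^{|x|}\nu^1(x)$.
Since $\mu(b)=Z\cdot1$ and the unit is strict, the $A_\infty$ relations with $b$ inserted on the right say two things.
First, $\partial^2=Z$.
Second, the maps
\[ \Phi^k(x_k,\ldots,x_1):y\mapsto\pm\nu^{k+1}(x_k,\ldots,x_1,y), \]
with the signs of the Yoneda embedding, form a $\Gamma$-graded $A_\infty$ homomorphism $\Phi:A\to\End(E)$.
By \eqref{eqn:shift} and parity, $\partial$ is $-b\wedge$ plus terms that lower the exterior degree.
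It vanishes at $u=0$, because $\mu^1=0$.

Let $\mathrm{tr}:E\to\C$ take the coefficient of $\theta_1\cdots\theta_n$ at $u=0$.
For any matrix factorization $E'$ of $Z$, it induces a chain map
\begin{equation}\label{eqn:rep}
\Hom_{\C[u]}(E',E)\to\Hom_{\C[u]}(E',\C).
\end{equation}
Filter the kernel of this surjection by the exterior degree in $E$.
The filtration is finite, and the leading part of the differential is $-b\wedge$, which is acyclic on the kernel by exactness of the Koszul complex.
So \eqref{eqn:rep} is a quasi-isomorphism.

The Koszul factorization $\cO_0$ has the same form as $E$, so the same argument applies to it.
The two objects thus represent the same functor, and are isomorphic, compatibly with the $\Gamma$-grading.

Finally take $E'=E$.
The target of \eqref{eqn:rep} is then $\Lambda^\vee$ with zero differential, and the image of $\Phi^1(x)$ is $y\mapsto\pm\mathrm{tr}\,\mu^2(x,y)$.
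By \eqref{eqn:shift}, this pairing vanishes when the exterior degrees of $x$ and $y$ add up to less than $n$.
When they add up to $n$, it is the perfect pairing of the exterior algebra.
So it is non-degenerate, and $\Phi^1$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Suppose $n\ge4$.
By Lemma \ref{lem:w}, $\cA$ lies in $\cF(X)_{\bw}$.
By Propositions \ref{prop:c0} and \ref{prop:koszul}, it is quasi-equivalent to the subcategory of $MF^{\Gamma^*}(W-\bw)$ formed by the twists of $\cO_0$ by characters of $\Gamma^*$.
The origin is the only singular point of $W^{-1}(\bw)$, by Lemma \ref{lem:crit}.
So these twists split-generate, and $\cA$ is smooth (\S\ref{subsec:mfgen}).
By Proposition \ref{prop:gen}, $\cA$ split-generates both $\cF(X)_{\bw}$ and $\cF^{wbc,u}(X)_{\bw}$.

Suppose $n=3$, so that $a=2$ and the origin is a node.
Then $H^*\End(\cO_0)=\Cl_3$, with generators $\theta_i$ of $\Gamma$-degree $\gamma_i$.
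The invertible even elements $\theta_i\theta_j$ show that the four twists of $\cO_0$ are isomorphic.
Each has endomorphism algebra $\langle1,\theta_1\theta_2\theta_3\rangle\cong\Cl_1$.
So the mirror category is $D^\pi(\Cl_1)$, and Corollary \ref{cor:small} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Lemma \ref{lem:crit}, the singular points of $W^{-1}(w)$ form one free $\Gamma^*$-orbit of nodes.
The object induced from one of them split-generates $MF^{\Gamma^*}(W-w)$, and has endomorphism algebra $\Cl_n$.
Since $m=n-2$, we have $D^\pi(\Cl_n)\simeq D^\pi(\Cl_m)$, which is the Fukaya category by Corollary \ref{cor:small}.
It is $D^b(\C)$ or $D^\pi(\Cl_1)$ according to the parity of $n$.
\end{proof}

\begin{remark}
The torus $T$ has minimal Maslov number $2$.
Our proof of Theorem \ref{thm:small} is therefore specific to the $\Z/2$-graded category, which is the setting of both theorems in \cite{She16}.
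We have not reproved Sheridan's additional result that the spheres, with weak bounding cochains, also generate the small components.
\end{remark}

\end{document}
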